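\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\poly}{\operatorname{poly}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The reals with integer powers of an unknown number]{On the Theory of the Reals Enriched with Integer Powers of an Unknown Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Real exponentiation, power predicates, decision procedures, fewnomials}

\begin{abstract}
This paper studies the real field with a predicate $\xi^\Z$ for the integer powers of a number $\xi$ that is not given in advance. The task is to decide, from a sentence and a rational $\theta>1$, whether some real base $\xi\ge\theta$ makes the sentence true. Sentences may mention both $\xi$ and $\ln\xi$. We prove, unconditionally, that this problem is
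\begin{itemize}
\item $\exists\R$-complete for existential sentences without $\ln\xi$,
\item in \textsc{2Exp} for all existential sentences, and
\item decidable for arbitrary first-order sentences.
\end{itemize}
The bound $\theta$ cannot be dropped: the existential problem becomes undecidable if $\xi$ may approach $1$. It also becomes undecidable if a predicate for the powers of $2$ is added.

The upper bounds come from a small witness property for exponential polynomials whose integer frequencies are unknown. Its proof combines Khovanskii's fewnomial bound, an arithmetic estimate for a local discriminant, and a fixed-point argument that changes the base and the exponents together.
\end{abstract}

\maketitle

\section{Introduction}

Tarski asked whether the first-order theory of the real field remains decidable when the exponential function is added. Macintyre and Wilkie showed that it does if Schanuel's conjecture holds~\cite{MW96}. Two lines of work obtain decidability for weaker forms of exponentiation without any conjecture.
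\begin{itemize}
\item McCallum and Weispfenning decide sentences $\exists t\,\varphi(t,e^t)$, where $\varphi$ is a formula of the real field~\cite{McW12}. Only one variable is exponentiated.
\item Van den Dries decides the real field with a predicate for $2^\Z$~\cite{vdD85}, and Avigad and Yin give an explicit quantifier elimination~\cite{AY07}. Gallego-Hern\'andez and Mansutti study the existential theory $\exists\R(\xi^\Z)$ for a fixed computable base $\xi$~\cite{GM26}. They place it in \textsc{NExpTime} for natural numbers, in \textsc{ExpSpace} for algebraic numbers, and in \textsc{3Exp} for numbers such as $e$ and $\pi$.
\end{itemize}
In the expression $e^{gt}$, the first line of work lets the real number $t$ vary and fixes the integer $g$. The second lets $g$ vary and fixes $t$. We let both vary.

For $\xi>1$, consider the structure $(\R;0,1,\xi,\ln\xi,+,\cdot,\xi^\Z,<,=)$. The \emph{base problem} takes as input a sentence $\varphi$ in its signature and a rational $\theta>1$ in binary. It asks whether $\varphi$ is true for some real $\xi\ge\theta$. A sentence is \emph{logarithm-free} if it does not use the constant $\ln\xi$.

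\begin{theorem}\label{thm:main}
The base problem is
\begin{enumerate}
\item\label{main:1} $\exists\R$-complete for existential logarithm-free sentences;
\item\label{main:2} in \textsc{2Exp} for existential sentences;
\item\label{main:3} decidable for all first-order sentences.
\end{enumerate}
\end{theorem}

Here $\exists\R$ is the class of problems with a polynomial-time many-one reduction to the existential theory of the reals. It is contained in \textsc{PSpace}~\cite{Can88}. By negating the input, item~\eqref{main:3} also decides whether a sentence holds for \emph{every} $\xi\ge\theta$.

To our knowledge, decidability is new in all three items. It does not follow by trying finitely many bases. For example, the sentence $\exists u\,(\xi^\Z(u)\wedge u(2-\xi)=1)$ holds at the golden ratio, at the tribonacci constant, and at infinitely many further isolated bases, which have unbounded degree and accumulate at $2$. With more variables, the accumulation points can themselves accumulate. The closest earlier result we know with an unknown base concerns the one-parameter orbit problem~\cite{BFJ21}, which has a single unknown exponent and a target given by equalities.

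A sentence may of course specify its base. Hence item~\eqref{main:1} contains the statement that $\exists\R(\xi^\Z)$ is $\exists\R$-complete for every algebraic $\xi>1$. Likewise, item~\eqref{main:2} lowers the bound of~\cite{GM26} from \textsc{3Exp} to \textsc{2Exp} for $\xi=e^\eta$ with $\eta>0$ algebraic.

Theorem~\ref{thm:main} has two restrictions: the base stays away from $1$, and there is only one power predicate. Both are necessary.

\begin{theorem}\label{thm:limits}
Consider existential logarithm-free sentences.
\begin{enumerate}
\item\label{lim:1} It is undecidable whether such a sentence is true for some $\xi>1$.
\item\label{lim:2} The same question is decidable for sentences that use the predicate $\xi^\Z$ but not the constant $\xi$.
\item\label{lim:3} If the predicate $2^\Z$ is also allowed, the base problem is undecidable for $\theta=2$.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:main} by \textbf{(i)} reducing existential sentences to sign conditions on exponential polynomials with unknown frequencies, \textbf{(ii)} bounding the frequencies in some solution, and \textbf{(iii)} removing quantifier alternations uniformly in the base. Step~(ii) is the main contribution.

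\section{Approaching unknown bases with small witnesses}\label{sec:approach}

We write the base as $e^\tau$ and its powers as $e^{g_j\tau}$. The \emph{length} of a polynomial is the sum of the absolute values of its coefficients.

\begin{definition}
Let $m\ge1$ and $D\ge\max(m,2)$ be integers. A \emph{$D$-formula} $\psi(t,u_0,\dots,u_m)$ is a Boolean combination of sign conditions on at most $D$ integer polynomials $P_i$, each of degree at most $D$ and length at most $2^D$, that entails $u_0\ge e^{1/D}$. It is \emph{algebraic} if $t$ occurs in no $P_i$. A \emph{solution} of $\psi$ is a pair $(\tau,g)\in\R\times\Z^m$ such that
\[
\psi(\tau,e^\tau,e^{g_1\tau},\dots,e^{g_m\tau})
\]
holds. In particular, every solution has $\tau\ge1/D$.
\end{definition}

\begin{theorem}\label{thm:witness}
If a $D$-formula $\psi$ has a solution, then it has a solution $(\tau,g)$ with $\tau\le T$ and $|g|\le\Gamma$, where
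\begin{enumerate}
\item $T=D$ and $\Gamma=D^{\poly(m)}$ if $\psi$ is algebraic;
\item $T=4^D$ and $\Gamma=2^{D\cdot2^{O(m)}}$ in general.
\end{enumerate}
\end{theorem}

For a fixed base, a small witness property is proved in~\cite{GM26} by a gap argument, of the kind familiar from sparse polynomials~\cite{CKS99}. Either one term of a polynomial dominates, or two terms are comparable and the exponents satisfy a linear relation. This requires lower bounds for the non-zero values of integer polynomials at the base. No such bounds hold for an unknown base, which may lie arbitrarily close to a root.

We therefore move the base. We first treat the large powers of $e^\tau$ as variables $e^{v_j}$ independent of $\tau$. While a certain discriminant $\rho(v)$ does not vanish, the solution continues as a function $\tau=s(v)$. The intermediate value theorem then restores the link between $v$ and $\tau$, with smaller exponents.

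This can fail only if $g$ is near a hyperplane on which two leading terms are comparable. We then impose the corresponding linear relation and start again. Since this may happen $m$ times, even squaring the bounds at each round would be too costly. We show that the norms of the relations are bounded independently of the round (Lemma~\ref{lem:vertex}). In the algebraic case, their constant terms grow only quasi-linearly from one round to the next.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Conventions}
Vectors and linear forms carry the Euclidean norm. Each occurrence of $\poly$ denotes a polynomial with absolute coefficients. In input sentences, coefficients are written in binary and degrees in unary.

\subsection*{Exponential polynomials}
An \emph{exponential polynomial} is a finite sum $f(t)=\sum_{k\in\Z}q_k(t)e^{kt}$ with $q_k\in\Z[t]$. Its \emph{frequencies} are the $k$ with $q_k\ne0$. Its \emph{degree} is the maximum of $|k|$ and $\deg q_k$ over all frequencies, and its \emph{length} is the sum of the lengths of the $q_k$. It is \emph{pure} if every $q_k$ is constant.

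The operator $d/dt-k$ lowers the degree of $q_k$ and preserves the degrees of the other coefficients. This gives the following fact.
\begin{itemize}
\item[($*$)] If $f\ne0$, a product of fewer than $\sum_k(\deg q_k+1)$ operators $d/dt-k$ maps $f$ to a non-zero integer multiple of $e^{k_0t}$. Here $k$ and $k_0$ are frequencies of $f$.
\end{itemize}

The next lemma plays the role of the root barriers of~\cite{GM26}. We will apply it at zeros of exponential polynomials, and never at the unknown base itself.

\begin{lemma}\label{lem:barrier}
Let $f\ne0$ and $\tilde f$ be exponential polynomials of degree at most $n$ and length at most $e^h$, where $n,h\ge1$. Let $\alpha\in\C\setminus\{0\}$ satisfy $f(\alpha)=0\ne\tilde f(\alpha)$. Then
\[
-\ln|\tilde f(\alpha)|\le\poly(n,h,|\alpha|,1/|\alpha|).
\]
If $f$ and $\tilde f$ are pure, then $-\ln|\tilde f(\alpha)|\le n(4h+|\alpha|)$.
\end{lemma}

\begin{proof}
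Write $e^{nt}f=P(t,e^t)$ and $e^{nt}\tilde f=Q(t,e^t)$ with $P,Q\in\Z[t,x]$. In the pure case, $P$ and $Q$ lie in $\Z[x]$ and have degree at most $2n$. Liouville's inequality (see~\cite[Lemma~5]{NW96}) gives $|Q(e^\alpha)|\ge e^{-4nh}$, as required.

In general, replace $P$ by an irreducible factor that vanishes at $(\alpha,e^\alpha)$. This factor has length at most $e^{h+O(n)}$ and is coprime to $Q$. Taking resultants, we obtain non-zero $R_1\in\Z[t]$ and $R_2\in\Z[x]$ of the form $A_iP+B_iQ$, where all degrees and logarithmic lengths are $\poly(n,h)$. (If $P$ or $Q$ lacks the variable to be eliminated, use that polynomial itself.) Thus $|R_1(\alpha)|$ and $|R_2(e^\alpha)|$ are at most $|\tilde f(\alpha)|\,e^{\poly(n,h,|\alpha|)}$.

A non-zero integer polynomial $R$ with $|R(y)|<1$ has a root within $|R(y)|^{1/\deg R}$ of $y$. On the other hand, by Nesterenko and Waldschmidt~\cite[Theorem~1]{NW96}, non-zero algebraic numbers $y_1,y_2$ of degree and logarithmic height at most $d$ satisfy
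\[
|\alpha-y_1|+|e^\alpha-y_2|\ge e^{-\poly(d,|\alpha|)}.
\]
If $y_1=0$ or $y_2=0$, the left-hand side is at least $\min(|\alpha|,e^{-|\alpha|})$. Applying these bounds to the roots of $R_1$ and $R_2$ proves the lemma.
\end{proof}

\subsection*{Fewnomial bounds}
We use the following case of Khovanskii's bound for Pfaffian sets. The bound does not depend on the coefficients of $\Phi$ or of the linear forms.

\begin{theorem}[\cite{Kho91}; see also~\cite{GV04}]\label{thm:khov}
Let $\Omega\subseteq\R^n$ be an open box. Let $\ell_1,\dots,\ell_p,\ell'_1,\dots,\ell'_p$ be real linear forms with $|\ell'_j|<\pi/2$ on $\Omega$. Let $\Phi$ be a real polynomial of degree at most $d$, where $d\ge2$, in the coordinates and the functions $e^{\ell_j}$, $\cos\ell'_j$, $\sin\ell'_j$. Then the zero set of $\Phi$ in $\Omega$ has at most $d^{\poly(n+p)}$ connected components.
\end{theorem}

\section{An algorithm for existential sentences}\label{sec:algo}

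This section derives Theorem~\ref{thm:main}\eqref{main:1} and~\eqref{main:2} from Theorem~\ref{thm:witness}. Let $(\varphi,\theta)$ be an input of size $S$, with $\varphi$ existential. The procedure has three steps.
\begin{enumerate}
\item[I.] Translate $(\varphi,\theta)$ into a $D$-formula $\psi$.
\item[II.] Enumerate the vectors $g\in\Z^m$ with $|g|\le\Gamma$.
\item[III.] For each $g$, test whether $(\tau,g)$ is a solution for some $\tau\in[1/D,T]$.
\end{enumerate}

\subsection{Step I: keeping only the powers of the base}
As in~\cite{GM26}, we push negations to the atoms and rewrite $\neg\xi^\Z(x)$ as $x\le0\vee\exists y\,(\xi^\Z(y)\wedge y<x<\xi y)$. We then replace each atom $\xi^\Z(x)$ by $x=u_j$, where $u_j$ is a fresh variable ranging over $\xi^\Z$. So $\varphi$ is equivalent to
\[
\exists u_1,\dots,u_m\in\xi^\Z:\ \varphi'(\ln\xi,\xi,u_1,\dots,u_m),
\]
where $\varphi'(t,u_0,\dots,u_m)$ is an existential formula of the real field of size $\poly(S)$.

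The algorithm of Basu, Pollack and Roy~\cite[Theorem~1.3.1]{BPR96} eliminates the quantifiers of $\varphi'$ in time $2^{\poly(S)}$. The number of polynomials in its output, their degrees and their bit sizes are at most $2^{\poly(S)}$. We conjoin $u_0\ge\theta$. Since $\ln\theta\ge2^{-O(S)}$, the result is a $D$-formula $\psi$ with $D=2^{\poly(S)}$. It has a solution exactly when the input is a positive instance. It is algebraic if $\varphi$ is logarithm-free.

\subsection{Step II: bounding the exponents (Proof of Theorem~\ref{thm:main}\eqref{main:1})}
Theorem~\ref{thm:witness} shows that the procedure is correct. For logarithm-free $\varphi$, it also lets us avoid the enumeration, because $\Gamma<2^p$ for some $p=\poly(S)$. Consider the existential closure of
\[
\varphi'\ \wedge\ z_0=u_0\ge\theta\ \wedge\ \bigwedge_{i<p}z_{i+1}=z_i^2\ \wedge\ \bigwedge_{j=1}^m\Big(u_jz_p=\prod_{i=0}^py_{ji}\ \wedge\ \bigwedge_{i=0}^p(y_{ji}=1\vee y_{ji}=z_i)\Big).
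\]
It says that $\varphi'$ holds with $u_0\ge\theta$ and $u_j=u_0^{g_j}$, for some integers $-2^p\le g_j<2^p$. It is a sentence of the real field, and we can write it down in polynomial time without computing $\psi$. So the problem is in $\exists\R$. Hardness is immediate, as the input may be any existential sentence of the real field.\qed

\subsection{Step III: searching for the base (Proof of Theorem~\ref{thm:main}\eqref{main:2})}
For fixed $g$, each $P_i$ becomes an exponential polynomial in $\tau$. Its degree, the bound $T$ and the number of vectors $g$ are doubly exponential in $S$. The following lemma therefore completes the proof.

\begin{lemma}
Given $r$ exponential polynomials of degree at most $n$ and length at most $e^h$, one can list their sign vectors on $[1/D,T]$ in time $\poly(r,n,h,D,T)$.
\end{lemma}

\begin{proof}
All zeros below are taken in $[1/D,T]$. By Lemma~\ref{lem:barrier}, the sign of one exponential polynomial at a zero of another can be read off from polynomially many bits of that zero. This includes rational points, which are zeros of linear polynomials.

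Let $f$ be the product of the non-zero inputs. Fact~($*$) gives a chain of polynomial length from $f$ to a function without zeros. We traverse it backwards. Suppose that we know the zeros of $f_1'-kf_1$, where $f_1$ is in the chain. These zeros and the two endpoints cut $[1/D,T]$ into intervals on which $e^{-kt}f_1$ is strictly monotone. Compute the sign of $f_1$ at each cut point. Any other zero of $f_1$ lies between consecutive cut points where $f_1$ has opposite signs and, by Lemma~\ref{lem:barrier}, modulus at least $e^{-\poly}$. Approximating these two points gives a rational interval of polynomial bit size that isolates the zero. Bisection then supplies further bits.

Finally, compute the signs of the inputs at $1/D$ and at the zeros of $f$. The signs immediately to the right of such a point, if it is not $T$, are those of the first non-vanishing derivatives.
\end{proof}

\section{Finding solutions with small exponents}\label{sec:witness}

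In this section we prove Theorem~\ref{thm:witness}. Fix a $D$-formula $\psi$, and let $T$ be as in the theorem. Bounding the base is easy.

\begin{lemma}\label{lem:T}
If $(\tau,g)$ is a solution and $\tau\ge T$, then $(T,g)$ is a solution.
\end{lemma}

\begin{proof}
Write $P_i(t,e^t,e^{g_1t},\dots,e^{g_mt})=\sum_kq_k(t)e^{kt}$. Suppose this is non-zero, with largest frequency $k$. For $t\ge T$ we have $|q_k(t)|\ge1$. The other terms add up to at most $2^De^{(k-1)t}$ in the algebraic case, and $2^Dt^De^{(k-1)t}$ in general. In both cases this is less than $e^{kt}$, so the sign is constant on $[T,\infty)$.
\end{proof}

\subsection{The descent step}
Fix a non-zero lattice $\Lambda\subseteq\Z^m$, with real span $U$ and covolume $\Delta\ge1$ in $U$. An \emph{integer form} is a linear form on $U$ with integer values on $\Lambda$. Fix also $c\in\Z^m$ and $N\ge\max(3,|c|)$. We call a quantity
\begin{itemize}
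\item \emph{small} if it is at most $(D\Delta)^{\poly(m)}$;
\item \emph{controlled} if it is at most $(D\Delta)^{\poly(m)}N\ln N$ in the algebraic case, and at most $(D\Delta)^{\poly(m)}(4^DN)^{O(1)}$ in general.
\end{itemize}
A small multiple of a controlled quantity is controlled. We use this and similar rules a bounded number of times, so all implied polynomials remain absolute.

\begin{proposition}\label{prop:descent}
There is a number $K=D^{\poly(m)}$, depending only on $D$ and $m$, and a controlled bound $B$ with the following property. If $(\tau,c+n)$ is a solution with $\tau\le T$ and $n\in\Lambda$, then
\begin{enumerate}
\item[(a)] $\psi$ has a solution $(\tau',g')$ with $|g'|\le B$, or
\item[(b)] some non-zero integer form $\ell$ satisfies $|\ell|\le K$ and $|\ell(n)|\le B$.
\end{enumerate}
\end{proposition}

The proof occupies Sections~\ref{sec:chamber}--\ref{sec:fixed}. Fix $(\tau,c+n)$ as in the statement. The value of $K\ge2D^2$ is given in the proof of Lemma~\ref{lem:vertex}.

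Call an exponential polynomial \emph{moderate} if its degree is at most a small multiple of $N$, the logarithm of its length is at most a small multiple of $\ln N$, and, in the algebraic case, it is pure. This property is preserved by products with a small number of factors, derivatives of small order, and sums of at most $e^M$ terms with $M$ small. For moderate $f\ne0$ and $\tilde f$ we have two estimates, the second by Lemma~\ref{lem:barrier}.
\begin{itemize}
\item[(M1)] If $|t-\tau|\le2$, then $\ln|f(t)|$ is controlled.
\item[(M2)] If $|\alpha-\tau|\le1/(2D)$ and $f(\alpha)=0\ne\tilde f(\alpha)$, then $-\ln|\tilde f(\alpha)|$ is controlled.
\end{itemize}

\subsection{Separating the large powers from the base}\label{sec:chamber}
For $t\in\C$ and $v\in U+iU$, put
\[
f_i(t,v)=P_i(t,e^t,e^{c_1t+v_1},\dots,e^{c_mt+v_m}).
\]
Our solution corresponds to the point $(t,v)=(\tau,\tau n)$. Let $\hat F$ be the product of those $f_i$ that are not identically zero. It is a non-zero sum of terms $\hat F_a(t)e^{a(v)}$, where the $a$ are distinct integer forms of norm at most $D^2$.

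Let $E$ be the set of non-zero integer forms of norm at most $K$. If one of them vanishes at $n$, then (b) holds. So assume that none does, and put
\[
E^+=\{\ell\in E:\ell(n)>0\},\qquad \sigma=\{v\in U:\ell(v)>0\text{ for all }\ell\in E^+\}.
\]
Every form in $E$ has constant sign on the open convex cone $\sigma$.

By Hermite's reduction theorem, $\Lambda$ has a basis whose lengths have product at most $2^{m^2}\Delta$. All these lengths are at least $1$, so each is small. In this basis the forms in $E$ have small integer coefficients. Cramer's rule, applied to the system $\ell(v)\ge1$ for $\ell\in E^+$, now gives a vector $b\in\Lambda\cap\sigma$ with $|b|$ small.

Among the forms $a$ with $\hat F_a\ne0$, take the one with the largest value at $n$, and divide $\hat F$ by the corresponding $e^{a(v)}$. The result is
\[
F(t,v)=F_0(t)+H(t,v),\qquad H(t,v)=\sum_{a\in A}F_a(t)e^{-a(v)}.
\]
Here $A\subseteq E^+$ has small cardinality, $F_0\ne0$, and $F_0$ and all $F_a$ are moderate. Note that $a(b)\ge1$ for $a\in A$. Put $\mu_0=(D^2+1)^{m+2}$.

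\begin{lemma}\label{lem:disc}
There are a controlled $\beta\ge1$ and a closed disc $\DD$, with centre $\tau$ and radius $\eta\le\min(\frac1{2D},\frac1{4N})$, such that $|F_0|\ge e^{-\beta}$ on $\partial\DD$ and $F_0$ has at most one distinct zero in $\DD$. Its multiplicity is less than $\mu_0$.
\end{lemma}

\begin{proof}
The function $F_0$ has at most $(D^2+1)^{m+1}$ frequencies, each with a coefficient of degree at most $D^2$. So ($*$) holds with fewer than $\mu_0$ operators, and all zeros of $F_0$ have multiplicity less than $\mu_0$.

Let $\gamma_j$ be the Taylor coefficients of $F_0$ at $\tau$. By ($*$), (M1) with Cauchy's estimate, and (M2), respectively, there is a controlled $\beta_0$ such that
\begin{itemize}
\item $|\gamma_j|\ge e^{-\beta_0}$ for some $j<\mu_0$;
\item all Taylor coefficients of $F_0$ at points within $1$ of $\tau$ have modulus at most $e^{\beta_0}$;
\item at each zero within $1/(2D)$ of $\tau$, the first non-zero Taylor coefficient has modulus at least $e^{-\beta_0}$.
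\end{itemize}
Enlarge $\beta_0$ so that $\eta_0=e^{-2\beta_0}/8$ is at most $\min(\frac1{2D},\frac1{4N})$. Within distance $2\eta_0$ of such a zero, the first non-zero Taylor term is at least twice the sum of the later ones in modulus. Hence there is at most one distinct zero within $\eta_0$ of $\tau$.

Two non-zero terms $|\gamma_i|\eta^i$ and $|\gamma_j|\eta^j$ with $i\ne j$ are within a factor $4\mu_0$ of each other only if $\ln\eta$ lies in an interval of length at most $2\ln(4\mu_0)$. Choose $\eta\in[\eta_0(4\mu_0)^{-\mu_0^2},\eta_0]$ so that this happens for no $i<j<\mu_0$. Let $X$ be the largest of the first $\mu_0$ terms, so that $X\ge e^{-\beta_0}\eta^{\mu_0-1}$. The others add up to at most $X/4$. The terms of higher order add up to at most $2e^{\beta_0}\eta^{\mu_0}\le X/4$. Thus $|F_0|\ge X/2$ on $\partial\DD$.
\end{proof}

Enlarge $\beta$ so that $\sum_{a\in A\cup\{0\}}(|F_a|+|F_a'|)\le e^\beta$ on $\DD$, and put
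\[
v_0=(2\beta+1)b,\qquad \mathcal T=\{v\in U+iU:\Re v\in v_0+\sigma\}.
\]
On $\partial\DD$ we have
\begin{equation}\label{eq:rouche}
\sum_{a\in A}|F_a|e^{-a(v_0)}\le e^{-\beta-1}\le|F_0|/2.
\end{equation}
Let $\mu<\mu_0$ be the number of zeros of $F_0$ in $\DD$, counted with multiplicity. By Rouch\'e's theorem, for every $v\in\mathcal T$ the function $F(\cdot,v)$ has $\mu$ zeros in $\DD$ and none on $\partial\DD$.

Let $k$ be the largest number of \emph{distinct} zeros in $\DD$ that occurs for $v\in\mathcal T$. Near a point $v$ where $k$ is attained, Rouch\'e's theorem shows that the $k$ zeros move continuously and keep their multiplicities. Our next goal is the following lemma.

\begin{lemma}\label{lem:cone}
There is a controlled $G\ge2\beta+1$ such that $F(\cdot,v)$ has exactly $k$ distinct zeros in $\DD$ for every $v\in Gb+\sigma$.
\end{lemma}

\subsection{The local discriminant (Proof of Lemma~\ref{lem:cone})}
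The lemma is trivial if $\mu=0$. So let $\alpha$ be the zero of $F_0$ in $\DD$. For $v\in\mathcal T$, consider the power sums of the zeros and their Hankel determinant:
\[
s_j(v)=\frac1{2\pi i}\oint_{\partial\DD}(t-\alpha)^j\,\frac{\partial_tF}{F}\,dt,\qquad \rho(v)=\det\big(s_{i+j}(v)\big)_{0\le i,j<k}.
\]
If there are fewer than $k$ distinct zeros, the matrix has rank less than $k$, and $\rho(v)=0$. If there are $k$ distinct zeros $t_1,\dots,t_k$, with multiplicities $\mu_1,\dots,\mu_k$, then Vandermonde's formula gives
\begin{equation}\label{eq:disc}
\rho(v)=\mu_1\cdots\mu_k\prod_{i<j}(t_i-t_j)^2\ne0.
\end{equation}
So $\rho$ is not identically zero, and we must show that it has no zero in $Gb+\sigma$.

Let $\mathcal M$ be the additive monoid generated by $A$. Expanding $1/F=\sum_{p\ge0}(-H)^p/F_0^{p+1}$ gives series
\[
s_j(v)=\sum_{\ell\in\mathcal M}s_{j,\ell}\,e^{-\ell(v)},\qquad \rho(v)=\sum_{\ell\in\mathcal M}\rho_\ell\,e^{-\ell(v)}.
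\]
On such series, the norm $\|\sum x_\ell e^{-\ell}\|=\sum|x_\ell|e^{-\ell(v_0)}$ is submultiplicative. By~\eqref{eq:rouche} we have $\|s_j\|\le\eta\cdot e^\beta\cdot2e^\beta\le e^{2\beta}$. Hence the series converge absolutely on $\mathcal T$, and
\begin{equation}\label{eq:norm}
\|\rho\|\le k!\,e^{2k\beta}.
\end{equation}

We first show that $\rho$ has a single leading term on all of $\sigma$. We bound its exponent by a variation of argument, an idea that appears in the monomialization lemma of Binyamini and Novikov~\cite{BN19}.

\begin{lemma}\label{lem:vertex}
There is a form $\ell_0$ with $\rho_{\ell_0}\ne0$ and $|\ell_0|\le K/2$ such that $\ell-\ell_0$ is positive on $\sigma$ whenever $\ell\ne\ell_0$ and $\rho_\ell\ne0$.
\end{lemma}

\begin{proof}
Call $v\in\sigma$ \emph{generic} if no non-zero integer form vanishes at $v$. Only finitely many $\ell\in\mathcal M$ have $\ell(v)$ below a given bound. So, for generic $v$, a unique form $\ell_v$ minimises $\ell(v)$ subject to $\rho_\ell\ne0$. By dominated convergence, there is a real $\lambda$ with $\lambda v\in\mathcal T$ and
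\begin{equation}\label{eq:lead}
\big|\rho_{\ell_v}^{-1}\,e^{\ell_v(\lambda v+iw)}\rho(\lambda v+iw)-1\big|\le\tfrac12\qquad\text{for all }w\in U.
\end{equation}

Fix a unit vector $w\in U$, and put $v(s)=\lambda v+isw$ for $s\in(-1,1)$. Since $\rho(v(s))\ne0$, the distinct zeros of $F(\cdot,v(s))$ in $\DD$ are given by continuous functions $t_1(s),\dots,t_k(s)$. Consider the set
\[
Y=\{(s,t,t')\in(-1,1)\times\DD^2:\hat F(t,v(s))=\hat F(t',v(s))=0,\ \Im t=\Im t'\}.
\]
The function $\hat F(t,v(s))$ is a polynomial of degree at most $D^2$ in $t$, $e^t$ and the functions
\[
e^{c_j\Re t}\big(\cos(c_j\Im t+sw_j)+i\sin(c_j\Im t+sw_j)\big),\qquad 1\le j\le m.
\]
For $|\Im t|<2\eta$, the arguments of the sines and cosines are less than $3/2$ in absolute value, because $\eta\le1/(4N)$. Express $t,t'\in\DD$ by equations with two slack variables, and add the squares of all the real equations. Theorem~\ref{thm:khov}, with seven variables, shows that $Y$ has at most $C=D^{\poly(m)}$ connected components. This bound depends only on $D$ and $m$. We define
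\[
K=2\pi\big(\mu_0^2(C+1)+1\big).
\]

The arcs $s\mapsto(s,t_i(s),t_j(s))$ are disjoint, closed in $(-1,1)\times\DD^2$, and cover $Y$. Hence, for $i\ne j$, the set of $s$ where $t_i(s)-t_j(s)$ is real has at most $C$ components. On each of them the argument of $t_i-t_j$ is constant. On each complementary interval, $t_i-t_j$ stays in one open half-plane. So its argument changes by at most $\pi(C+1)$ between $s=-1/2$ and $s=1/2$.

By~\eqref{eq:disc}, the argument of $\rho(v(s))$ changes by at most $\pi\mu_0^2(C+1)$ on this interval. By~\eqref{eq:lead}, the change differs from $-\ell_v(w)$ by less than $\pi$. As $w$ was arbitrary, $|\ell_v|\le K/2$.

Suppose that $v$ and $v'$ are generic and $\ell_v\ne\ell_{v'}$. Then $\ell_v-\ell_{v'}$ belongs to $E$, is negative at $v$ and is positive at $v'$. This is impossible, so all $\ell_v$ equal a single form $\ell_0$. Generic points are dense, so $\ell-\ell_0\ge0$ on $\sigma$ whenever $\rho_\ell\ne0$. Since $\sigma$ is open, the inequality is strict for $\ell\ne\ell_0$.
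\end{proof}

\begin{lemma}\label{lem:coeff}
The quantity $-\ln|\rho_{\ell_0}|$ is controlled.
\end{lemma}

\begin{proof}
The integer $J=\ell_0(b)\ge0$ is small. Only coefficients $s_{j,\ell}$ with $\ell(b)\le J$ contribute to $\rho_{\ell_0}$. Since $a(b)\ge1$ for all $a\in A$, there are at most $(|A|+1)^J$ such forms $\ell\in\mathcal M$. For the same reason, only the terms with $p\le J$ in the expansion of $1/F$ contribute to them. Therefore
\[
s_{j,\ell}=\operatorname{Res}_{t=\alpha}\,(t-\alpha)^j\,V_\ell/W,
\]
where $W=F_0^{J+1}$ and $V_\ell$ is the coefficient of $e^{-\ell(v)}$ in $\partial_tF\cdot\sum_{p=0}^J(-H)^pF_0^{J-p}$. Both $W$ and $V_\ell$ are moderate.

The order of $W$ at $\alpha$ is the small number $\kappa=\mu(J+1)$. Let $x_i$ and $y_i$ be the Taylor coefficients at $\alpha$ of $(2\kappa)!\,V_\ell$ and $(2\kappa)!\,W$. For $i\le2\kappa$, each is the value at $\alpha$ of a moderate exponential polynomial. Dividing the two Taylor series expresses $y_\kappa^\kappa s_{j,\ell}$ as an integer polynomial in $x_0,\dots,x_{\kappa-1},y_\kappa,\dots,y_{2\kappa-1}$, of degree at most $\kappa$ and length at most $2^\kappa$.

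Now $\rho_{\ell_0}$ is a signed sum of at most $k!\,(|A|+1)^{Jk}$ products of $k$ such coefficients $s_{j,\ell}$. So $y_\kappa^{\kappa k}\rho_{\ell_0}$ is the value at $\alpha$ of a moderate exponential polynomial. This value is non-zero, and $F_0(\alpha)=0$. We conclude by applying (M2) to it and (M1) to $y_\kappa$.
\end{proof}

To finish the proof of Lemma~\ref{lem:cone}, let $G=2\beta+1+G'$ with $G'\ge0$, and let $v\in Gb+\sigma$. If $\ell\ne\ell_0$ and $\rho_\ell\ne0$, then $(\ell-\ell_0)(b)$ is a positive integer. Hence $(\ell-\ell_0)(v)\ge(\ell-\ell_0)(v_0)+G'$, and
\[
\big|e^{\ell_0(v)}\rho(v)-\rho_{\ell_0}\big|\le e^{-G'}e^{\ell_0(v_0)}\|\rho\|.
\]
The number $\ell_0(v_0)=(2\beta+1)J$ is controlled. By~\eqref{eq:norm} and Lemma~\ref{lem:coeff}, a controlled $G'$ makes the right-hand side less than $|\rho_{\ell_0}|$. Then $\rho(v)\ne0$.\qed

\subsection{Moving the base (Proof of Proposition~\ref{prop:descent})}\label{sec:fixed}
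Put $Z=Gb+\sigma$ and $I=[\tau-\eta,\tau+\eta]$. Let $M=\lfloor2DG\rfloor+1$ and
\[
B=\max(DGK|b|,\ N+M|b|).
\]
This number is controlled. Suppose that (b) fails. Since $\tau\ge1/D$, every $\ell\in E^+$ satisfies $\ell(\tau n-Gb)>0$. Thus $\tau n\in Z$.

On the convex set $Z$, the $k$ distinct zeros of $F(\cdot,v)$ in $\DD$ move continuously, and their set is closed under complex conjugation. A real zero therefore stays real, since leaving the axis would split it in two. A non-real zero is locally non-real. So the real zeros are continuous functions $t_1<\dots<t_r$ from $Z$ to the interior of $I$, where possibly $r=0$.

Their graphs and the bands between them, including the two outer bands, partition $I\times Z$ into connected sets. Each $f_i$ has constant sign on each of these sets. This is clear if $f_i$ is identically zero, so let $f_i$ be a factor of $\hat F$. It has no zero on a band. If it vanishes at $(t_j(v),v)$, then for $v'$ near $v$ the function $f_i(\cdot,v')$ has a complex zero near $t_j(v)$, by Rouch\'e's theorem. That zero is a zero of $F(\cdot,v')$, so it equals $t_j(v')$. Thus the zero set of $f_i$ is open and closed in each graph.

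Take the graph or band that contains $(\tau,\tau n)$. Using the graph itself, or the midpoint of the band, we obtain a continuous function $s\colon Z\to I$ with
\[
\operatorname{sgn}f_i(s(v),v)=\operatorname{sgn}f_i(\tau,\tau n)\qquad\text{for all $i$ and all $v\in Z$.}
\]
Every $t\in I$ satisfies $t\ge1/(2D)$, so $tM>G$ and $tMb\in Z$. The map $t\mapsto s(tMb)$ sends $I$ continuously into itself, and so has a fixed point $\tau'$. The signs of the $f_i$ at $(\tau',\tau'Mb)$ are those of the original solution. Hence $(\tau',c+Mb)$ is a solution, and (a) holds.\qed

\subsection{Iterating the descent (Proof of Theorem~\ref{thm:witness})}
By Lemma~\ref{lem:T}, take a solution $(\tau,g)$ with $\tau\le T$. Start with $\Lambda=\Z^m$, $c=0$, $n=g$ and $N_0=3$, and apply Proposition~\ref{prop:descent}. In case (a) we stop.

In case (b), divide $\ell$ by a positive integer so that $\ell(\Lambda)=\Z$. B\'ezout's identity, in a basis of small vectors, gives $n_0\in\Lambda$ with $|n_0|$ small and $\ell(n_0)=1$. Replace
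\[
c\ \text{ by }\ c+\ell(n)n_0,\qquad n\ \text{ by }\ n-\ell(n)n_0,\qquad \Lambda\ \text{ by }\ \Lambda\cap\ker\ell.
\]
The equation $g=c+n$ still holds, and the new $|c|$ is controlled. The rank drops by one, and the new covolume is $\Delta|\ell|\le K\Delta$. We repeat this until case (a) occurs or $\Lambda=0$, in which case $g=c$.

There are at most $m$ rounds, and $\Delta\le K^m=D^{\poly(m)}$ throughout. So we end with a solution whose exponent vector has norm at most $N_m$, where, for some $C=D^{\poly(m)}$,
\[
N_{j+1}=CN_j\ln N_j\ \text{ in the algebraic case},\qquad N_{j+1}=C(4^DN_j)^{O(1)}\ \text{ in general}.
\]
In the first case, the inequality $\ln N\le mN^{1/m}$ gives $\ln N_{j+1}\le(1+\frac1m)\ln N_j+\ln(Cm)$. Hence $\ln N_m\le e(\ln3+m\ln(Cm))$, that is, $N_m\le D^{\poly(m)}$. In the second case, $\ln N_m\le D\cdot2^{O(m)}$. A last application of Lemma~\ref{lem:T} bounds the base.\qed

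\section{Proof of Theorem~\ref{thm:main}\eqref{main:3}}\label{sec:fo}

It remains to remove quantifier alternations. Let $\mathsf T_\theta$ be the theory of real closed fields with a constant $\xi\ge\theta$ and a predicate $\mathcal A$ such that
\begin{itemize}
\item $\mathcal A$ is a multiplicative group of positive elements that contains $\xi$;
\item for each $x>0$ there is a unique $\lambda(x)\in\mathcal A$ with $\lambda(x)\le x<\xi\lambda(x)$.
\end{itemize}
Every real base $\xi\ge\theta$ gives a model, with $\mathcal A=\xi^\Z$. The next lemma adapts van den Dries's argument for base $2$~\cite{vdD85}. We include the proof because here $\xi$ may be non-standard, or even infinite.

\begin{lemma}\label{lem:mc}
The theory $\mathsf T_\theta$ is model complete.
\end{lemma}

\begin{proof}
Let $R\subseteq R'$ be models, and let $R^*$ be an $|R'|^+$-saturated elementary extension of $R$. Write $\mathcal A$ and $\mathcal A^*$ for the predicates of $R'$ and $R^*$. By Robinson's test, it suffices to embed $R'$ into $R^*$ over $R$.

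For positive $x,y$, write $x\asymp y$ if $\xi^{-k}\le x/y\le\xi^k$ for some $k\in\N$. Since $\xi\ge\theta>1$, the elements bounded in absolute value by some $\xi^k$ form a convex valuation ring. The relation $\asymp$ means having the same valuation.

Consider pairs $(L,h)$, where $R\subseteq L\subseteq R'$ is a real closed subfield closed under $\lambda$, and $h\colon L\to R^*$ is an embedding of structures over $R$. By Zorn's lemma, take a maximal pair. Suppose that $h$ extends to an ordered field embedding $h'$ of a real closed field $L'$ with $L\subseteq L'\subseteq R'$, and that
\begin{itemize}
\item[($\dagger$)] each positive $y\in L'$ satisfies $y\asymp a$ for some $a\in\mathcal A\cap L'$ with $h'(a)\in\mathcal A^*$.
\end{itemize}
Then $\lambda(y)=\xi^ka$ and $\lambda(h'(y))=\xi^kh'(a)$ for the same $k\in\Z$. So $(L',h')$ is again such a pair, and $L'=L$.

Suppose that some $a\in\mathcal A$ is not in $L$. Then $a\not\asymp y$ for all positive $y\in L$, since otherwise $a=\xi^k\lambda(y)\in L$. For each $n\ge1$ we have $a=\xi^{r_n}\lambda(a^{1/n})^n$ with a unique integer $0\le r_n<n$. Every interval around $a$ with endpoints in $L\cup\{\pm\infty\}$ contains arbitrarily long progressions $a_0,\xi a_0,\dots,\xi^ka_0$ in $\mathcal A\cap L$. These realise every residue modulo $n$. By saturation, some $a^*\in\mathcal A^*$ has the same residues $r_n$ and realises the image under $h$ of the cut of $a$ in $L$.

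Extend $h$ to the real closure $L'$ of $L(a)$ by sending $a$ to $a^*$. The value group of $L'$ is spanned over $\Q$ by that of $L$ and the valuation of $a$. So each positive element of $L'$ is equivalent under $\asymp$ to some $a_0(a\xi^{-r_n})^{k/n}$, with $a_0\in\mathcal A\cap L$ and $k\in\Z$. Such an element lies in $\mathcal A\cap L'$ and is mapped into $\mathcal A^*$. Thus ($\dagger$) holds, a contradiction.

Therefore $\mathcal A\subseteq L$. For any $x\in R'$, saturation extends $h$ to an ordered field embedding of the real closure of $L(x)$. Condition ($\dagger$) holds with $a=\lambda(y)\in L$. Hence $x\in L$, and $L=R'$.
\end{proof}

Given $(\varphi,\theta)$, replace the constant $\ln\xi$ by a free variable $t$. By Lemma~\ref{lem:mc}, some existential formula $\varphi'$ satisfies $\mathsf T_\theta\vdash\forall t\,(\varphi\leftrightarrow\varphi')$. We find one by enumerating proofs. The sentences $\varphi$ and $\varphi'(\ln\xi)$ agree for every real $\xi\ge\theta$, so Theorem~\ref{thm:main}\eqref{main:2} decides the instance. The proof of Theorem~\ref{thm:main} is complete.

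\section{The limits of decidability: proof of Theorem~\ref{thm:limits}}\label{sec:limits}

\subsection{Undecidability (items \eqref{lim:1} and \eqref{lim:3})}
We reduce from Hilbert's tenth problem over $\N$~\cite{Mat70}. Let $p\in\Z[x_1,\dots,x_k]$ have degree $d\ge1$ and length $L$. For $\varepsilon>0$ and $n\in\N^k$, put
\[
y_i=\frac{(1+\varepsilon)^{n_i}-1}{\varepsilon},\qquad Y=1+y_1+\dots+y_k.
\]
Then $n_i\le y_i\le n_i(1+\varepsilon y_i)$, so $0\le y_i-n_i\le\varepsilon Y^2$. It follows that $|p(y)-p(n)|\le Ld\,\varepsilon Y^{d+1}$. Hence the formula
\[
\chi(\varepsilon,y):\qquad |p(y)|<\tfrac12\ \wedge\ Ld\,\varepsilon Y^{d+1}<\tfrac12
\]
implies that the integer $p(n)$ is zero. Conversely, if $p(n)=0$, then $\chi$ holds for all sufficiently small $\varepsilon$.

For item~\eqref{lim:1}, take the existential closure of
\[
\xi=1+\varepsilon\ \wedge\ \chi\ \wedge\ \bigwedge_i\big(\xi^\Z(u_i)\wedge u_i\ge1\wedge\varepsilon y_i=u_i-1\big).
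\]
It is true for some $\xi>1$ exactly when $p$ has a zero in $\N^k$.

For item~\eqref{lim:3}, use $\xi=2(1+\varepsilon)\wedge\varepsilon>0\wedge\chi$ together with, for each $i$,
\[
\xi^\Z(u_i)\ \wedge\ 2^\Z(w_i)\ \wedge\ 1\le w_i\le u_i<2w_i\ \wedge\ 2\varepsilon u_i\le1\ \wedge\ \varepsilon y_iw_i=u_i-w_i.
\]
If $u_i=\xi^{n_i}$, then $0\le n_i\le u_i$, so $(1+\varepsilon)^{n_i}\le e^{1/2}<2$. This forces $w_i=2^{n_i}$, and $y_i$ has the value above. Conversely, for fixed $n$ these constraints can be met for all sufficiently small $\varepsilon$.\qed

\subsection{Sentences that do not name the base (item \eqref{lim:2})}
We use the following theorem of Bombieri and Zannier. Its use in an algorithm that descends to subtori goes back to Filaseta, Granville and Schinzel~\cite{FGS08}.

\begin{theorem}[{\cite[Appendix]{Sch00}; see also~\cite{FGS08,ALS15}}]\label{thm:bz}
Given coprime $Q_1,Q_2\in\Z[u_1,\dots,u_m]$, one can compute a bound $B$ with the following property. Suppose that both polynomials vanish at $(\xi^{g_1},\dots,\xi^{g_m})$, where $g\in\Z^m$ and $\xi\ne0$ is not a root of unity. Then $a\cdot g=0$ for some $a\in\Z^m$ with $0<|a|\le B$.
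\end{theorem}

Step~I turns a sentence without the constant $\xi$ into a semialgebraic set $X\subseteq\R_{>0}^m$ defined over $\Q$. Let $\ln X$ be its image under the coordinatewise logarithm. We must decide whether $\ln X$ meets a rational line through the origin. We use induction on $m$. For $m=1$, this just asks whether $X$ is non-empty. Let $m\ge2$.

If $X$ has interior, the answer is yes. Otherwise, compute a non-zero integer polynomial $P=\sum_ap_au^a$ that vanishes on $X$. Let $X'$ be the set of $u\in X$ at which the monomials of $P$ take pairwise distinct values, and compute its dimension.

\emph{Case $\dim X'=m-1$.} The answer is yes. Indeed, $\ln X'$ contains a piece $\Sigma$ of a smooth hypersurface. If the radial vector field were everywhere tangent to $\Sigma$, then for $w\in\Sigma$ we would have $\sum_ap_ae^{s\,a\cdot w}=0$ for all $s$ near $1$. This is impossible, because the numbers $a\cdot w$ are distinct. So the radial projection of $\Sigma$ to the unit sphere is a local diffeomorphism somewhere, and its image contains a rational direction.

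\emph{Case $\dim X'\le m-2$.} The Zariski closure of $X'$ over $\Q$ has codimension at least $2$. We can therefore find, by enumeration, two coprime integer polynomials that vanish on $X'$. By Theorem~\ref{thm:bz} and the definition of $X'$, every point of $\ln X$ on a rational line through the origin lies in one of finitely many computable rational linear hyperplanes. An integer basis of each hyperplane gives a monomial substitution, and thus an instance in $m-1$ variables. We solve these by induction.\qed

\section{Conclusion and future directions}

We have shown that the base of a power predicate can be quantified, together with its logarithm, without losing decidability, provided that it stays away from $1$. For existential logarithm-free sentences, neither the powers nor the unknown base raise the complexity above $\exists\R$.

Tarski's problem itself remains untouched, and we have not determined the exact complexity for the fixed bases $e$ and $\pi$. For $e$, our witnesses are doubly exponential because the general bound in Lemma~\ref{lem:barrier} is not quasi-linear in the degree. The base $\pi$ cannot be specified by our sentences.

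Two further questions concern complexity. Our proof of Theorem~\ref{thm:main}\eqref{main:3} searches through formal proofs and gives no time bound. Can the analysis of Section~\ref{sec:witness} be turned into an elementary procedure for all first-order sentences? And is the problem of Theorem~\ref{thm:limits}\eqref{lim:2} also in $\exists\R$? A first step would be a singly exponential bound in Theorem~\ref{thm:bz}.

\end{document}
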